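\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\HTC}{\ensuremath{\mathit{HT}_{\!\#}}}
\newcommand{\HTCw}{\ensuremath{\mathit{HT}_{\!\#}^{\omega}}}
\newcommand{\Std}{\ensuremath{\mathit{Std}}}
\newcommand{\Ind}{\ensuremath{\mathit{Ind}}}
\newcommand{\Defs}{\ensuremath{\mathit{Defs}}}
\newcommand{\co}{\mathit{count}}
\newcommand{\atl}{\mathit{Atleast}}
\newcommand{\atm}{\mathit{Atmost}}
\newcommand{\st}{\mathit{Start}}
\newcommand{\val}{\mathit{val}}
\newcommand{\num}{\overline}
\newcommand{\lrar}{\leftrightarrow}
\newcommand{\seq}{\Rightarrow}
\newcommand{\half}{\tfrac12}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bx}{\mathbf{x}}
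\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\claim}{\medskip\noindent\emph{Claim:} }

\title{Three Truth Values for\\ Logic Programs with Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fandinno and Lifschitz proved that two answer set programs with the counting
aggregate are strongly equivalent whenever their first-order translations are
equivalent in the logic of here-and-there with counting. Their proof passes
through two infinitary deductive systems and a completeness theorem. This note
gives a direct proof, which consists of computing truth values in a
three-element chain. The same computation, together with a short Henkin
construction, also gives their theorem that a system with $\omega$-rules
characterizes strong equivalence exactly.
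\end{abstract}

\section{Introduction}

A group of rules in an answer set program can be replaced by another group,
without looking at the rest of the program, if the two are strongly equivalent
\citep{lpv01}. In the presence of the fact $p(a)$, for example, we may replace
\[
q(Y)\leftarrow \co\{X:p(X)\land X\neq a\}=Y
\]
by
\[
q(Y-1)\leftarrow \co\{X:p(X)\}=Y.
\]
\citet{fl25} justify this replacement by a general method, which applies to the
language mini-\textsc{gringo} with counting (\textsc{mgc}). A
translation~$\tau^*$ turns the rules into first-order sentences, and these
sentences are proved equivalent in a deductive system~\HTC. Their main theorem
(Theorem~1 of that paper) says that such a proof always guarantees strong
equivalence. They also define a system~\HTCw\ with infinitary rules, and show
that for this system the converse holds too (their Theorem~4).

The original argument derives the first of these results from the second. It
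converts proofs in~\HTC\ into proofs in an extension of~\HTCw, eliminates the
extra predicates by means of a completeness theorem, and returns to programs
through a grounding transformation.

None of these steps is needed. The semantics of \textsc{mgc} describes an
aggregate by an infinitary formula that ranges over finite sets of tuples. We
take the truth value of that formula, in the chain $0<\half<1$, as the
\emph{definition} of the truth value of the corresponding counting predicate.
Then a program and its translation have the same value, nearly by construction.
The axioms of~\HTC\ for counting reduce to one observation: nonempty finite sets
can be classified by their least elements.

Section~\ref{sec:background} recalls the definitions. The main theorem is stated
and reduced to two lemmas in Section~\ref{sec:htc}, and the theorem on~\HTCw\ is
treated in the same way in Section~\ref{sec:omega}. Section~\ref{sec:comparison}
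compares the argument with earlier work. The translations are spelled out in
Appendix~\ref{app:translations}, and the lemmas are proved in
Appendix~\ref{app:proofs}. The one earlier theorem that we use is the
characterization of strong equivalence of propositional formulas quoted in
Section~\ref{ssec:values}.

\section{Background}\label{sec:background}

The definitions of programs, translations and deductive systems are those of
\citet{lif22} and \citet{fl25}.

\subsection{Programs}

\emph{Precomputed terms} include symbolic constants and a numeral~$\num n$ for
each integer~$n$. They are totally ordered. The numerals are in their usual
order, and nothing but numerals lies between two numerals. \emph{Terms} are
built from precomputed terms and variables by the operations $|\ |$, $+$, $-$,
$\times$, $/$, $\backslash$ and~$..$\,. A \emph{literal} is an atom $p(\bt)$
preceded by at most two occurrences of \emph{not}. A \emph{comparison} is
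$t_1\prec t_2$, where $\prec$ is one of $=$, $\neq$, $<$, $>$, $\leq$, $\geq$.
The \emph{aggregate atoms} are
\begin{equation}\label{agg}
\co\{\bX:\bL\}\geq t\qquad\text{and}\qquad\co\{\bX:\bL\}\leq t,
\end{equation}
where $\bL$ is a conjunction of literals and comparisons, $\bX$ is a tuple of
distinct variables occurring in~$\bL$, and $t$ does not contain~$..$\,. Their
conjunction is abbreviated using~$=$.

The body of a \emph{rule} is a conjunction of literals, comparisons and
aggregate atoms. Its head is $p(\bt)$, or $\{p(\bt)\}$, or empty. A variable is
\emph{global} in a rule if it has an occurrence outside the expressions
$\bX:\bL$. A \emph{program} is a finite set of rules in which no member of any
of the tuples~$\bX$ is global.

The meaning of a program~$\Pi$ is given by an infinitary propositional formula
$\tau\Pi$ (Appendix~\ref{app:translations}). Its atoms are \emph{precomputed},
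that is, they have the form $p(\br)$ for a tuple $\br$ of precomputed terms.
Programs $\Pi_1$ and $\Pi_2$ are \emph{strongly equivalent} if $\tau\Pi_1$ and
$\tau\Pi_2$ are, which means that $\{\tau\Pi_1\}\cup\Phi$ and
$\{\tau\Pi_2\}\cup\Phi$ have the same stable models for every set $\Phi$ of such
formulas.

\subsection{Truth values and strong equivalence}\label{ssec:values}

We use the truth values $0<\half<1$ of \citet{hey30} and \citet{god32}. On truth
values, $\land$ and $\bigwedge$ denote the minimum, and $\lor$ and $\bigvee$ the
maximum. The empty minimum is~$1$ and the empty maximum is~$0$. By definition,
$a\to b$ is $1$ if $a\leq b$ and is $b$ otherwise, and $\neg a$ is $a\to0$. An
equivalence thus has value~$1$ iff its two sides have equal values. On $\{0,1\}$
the operations are classical. Every nonempty family of truth values attains its
minimum and its maximum, and
\begin{equation}\label{laws}
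a\land\bigvee_i b_i=\bigvee_i(a\land b_i),\quad
\neg\bigvee_i b_i=\bigwedge_i\neg b_i,\quad
a\to\bigwedge_i b_i=\bigwedge_i(a\to b_i).
\end{equation}

A \emph{valuation} is a function $h$ from precomputed atoms to truth values. The
operations above extend it to infinitary propositional formulas.

Valuations are another notation for HT-interpretations: $h$ corresponds to
$\langle\mathcal X,\mathcal Y\rangle$, where $\mathcal X$ is the set of atoms
with value~$1$ and $\mathcal Y$ is the set of atoms with positive value. By
induction on~$G$, we have $h(G)=1$ iff $\langle\mathcal X,\mathcal Y\rangle$
satisfies~$G$, and $h(G)>0$ iff $\langle\mathcal Y,\mathcal Y\rangle$
satisfies~$G$. \citet[Theorem~3]{har17} proved that two infinitary propositional
formulas are strongly equivalent iff they are satisfied by the same
HT-interpretations. Hence
\begin{equation}\label{se}
\begin{array}{c}
\text{$\Pi_1$ is strongly equivalent to $\Pi_2$}\\
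\text{iff $h(\tau\Pi_1)=h(\tau\Pi_2)$ for every valuation $h$.}
\end{array}
\end{equation}

\subsection{Representing programs by formulas}

First-order formulas have the sort \emph{general}, for precomputed terms, and
its subsort \emph{integer}, for numerals. The letters $I$, $J$, $K$, $N$ are
integer variables. The signature~$\sigma_0$ has the precomputed terms as object
constants, the integer functions $|\ |$, $+$, $-$, $\times$, the comparison
symbols, and the predicate symbols $p/n$ of programs. Each ground term
over~$\sigma_0$ \emph{denotes} a precomputed term, obtained by doing the
arithmetic.

Let $\bX$, $\bV$ be disjoint lists of distinct general variables, and let $F$ be
a formula over~$\sigma_0$ with no other free variables. For each such triple,
the signature~$\sigma_1$ adds to~$\sigma_0$ the predicate constants in
\[
\atl^{\bX;\bV}_F(\bV,Y)\qquad\text{and}\qquad\atm^{\bX;\bV}_F(\bV,Y),
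\]
and the signature $\sigma_2$ further adds the predicate constant in
$\st^{\bX;\bV}_F(\bX,\bV,N)$. The indices are part of the symbol and are not
affected by substitutions. We omit them when the triple is fixed, and we write
$F(\bx,\bv)$ for the result of substituting $\bx,\bv$ for $\bX,\bV$ in~$F$.

The translation $\tau^*$ turns a program into a sentence over~$\sigma_1$
(Appendix~\ref{app:translations}).

\section{Deductive system \HTC}\label{sec:htc}

\subsection{Axioms of \HTC}

The system \HTC\ is intuitionistic first-order logic with equality
over~$\sigma_2$, with the following additional axioms.
\begin{itemize}
\item The schemas
\begin{gather}
F\lor(F\to G)\lor\neg G,\label{hosoi}\\
\exists X(F\to\forall X\,F),\label{sqht}
\end{gather}
where $X$ is a variable of either sort.
\item \Std: the sentences over $\sigma_0$ without symbols $p/n$ that are true
for the precomputed terms, with their order and the usual arithmetic on
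numerals.
\item \Ind: the universal closures of the formulas
\[
F^N_{\num0}\land\forall N(N\geq\num0\land F\to F^N_{N+\num1})
\to\forall N(N\geq\num0\to F).
\]
\item $D_0$: for each triple $\bX,\bV,F$, the universal closures of
\begin{gather}
N\leq\num0\to\st(\bX,\bV,N),\label{d0a}\\
\st(\bX,\bV,\num1)\lrar F,\label{d0b}\\
N>\num0\to\bigl(\st(\bX,\bV,N+\num1)\lrar
F\land\exists\bU(\bX<\bU\land\st(\bU,\bV,N))\bigr).\label{d0c}
\end{gather}
Here $\bU$ is a tuple of new general variables, and $\bX<\bU$ is the formula
expressing the lexicographic order.
\item $D_1$: for each triple $\bX,\bV,F$, the universal closures of
\begin{gather}
\atl(\bV,Y)\lrar\exists\bX N(\st(\bX,\bV,N)\land N\geq Y),\label{d1a}\\
\atm(\bV,Y)\lrar\forall\bX N(\st(\bX,\bV,N)\to N\leq Y).\label{d1b}
\end{gather}
\end{itemize}

\begin{theorem}[\citealp{fl25}, Theorem~1]\label{thm:main}
Programs $\Pi_1$ and $\Pi_2$ are strongly equivalent whenever \HTC\ proves
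$\tau^*\Pi_1\lrar\tau^*\Pi_2$.
\end{theorem}

\subsection{Values of sentences}\label{ssec:sentences}

We extend a valuation $h$ to the sentences over~$\sigma_2$. To evaluate an
atomic sentence, first replace its arguments by the precomputed terms they
denote. An equality or another comparison has value $1$ if it is true and $0$
otherwise. Connectives are evaluated as in Section~\ref{ssec:values}, with
$h(\bot)=0$. For quantifiers,
\[
h(\forall X\,G)=\bigwedge_r h(G^X_r),\qquad
h(\exists X\,G)=\bigvee_r h(G^X_r),
\]
where $r$ ranges over the precomputed terms of the sort of~$X$. This defines $h$
on the sentences over~$\sigma_0$.

For the counting predicates, fix $\bX,\bV,F$ and a tuple $\bv$ of precomputed
terms to be substituted for~$\bV$. From now on, $\bx$ and $\bu$ range over
tuples of precomputed terms of the length of~$\bX$, ordered lexicographically,
and $\Delta$ ranges over finite sets of such tuples. Let
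\[
f(\Delta)=\bigwedge_{\bx\in\Delta}h(F(\bx,\bv)),
\]
so that $f(\emptyset)=1$. We define
\begin{align}
h(\atl(\bv,r))&=\bigvee_{\Delta\,:\,\num{|\Delta|}\geq r}f(\Delta),
\label{vatl}\\
h(\atm(\bv,r))&=\neg\bigvee_{\Delta\,:\,\num{|\Delta|}>r}f(\Delta),
\label{vatm}\\
h(\st(\bx,\bv,\num n))&=
\begin{cases}
1&\text{if }n\leq0,\\[2pt]
\displaystyle\bigvee_{\Delta\,:\,|\Delta|=n,\ \min\Delta=\bx}f(\Delta)
&\text{if }n>0.
\end{cases}\label{vst}
\end{align}
For instance, let $F$ be $p(X)$, with $h(p(a))=1$, $h(p(b))=\half$, and all
other atoms~$0$. For $n=1,2,3$, the values of $\atl(\num n)$ are $1,\half,0$,
and those of $\atm(\num n)$ are $0,1,1$.

\begin{lemma}\label{lem:translation}
For every program $\Pi$ and every valuation $h$, $h(\tau^*\Pi)=h(\tau\Pi)$.
\end{lemma}

\begin{lemma}\label{lem:sound}
Every sentence provable in \HTC\ has value $1$ under every valuation.
\end{lemma}

These lemmas are proved in Appendices~\ref{app:translation}
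and~\ref{app:sound}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\tau^*\Pi_1\lrar\tau^*\Pi_2$ is provable then, for every $h$,
\[
h(\tau\Pi_1)=h(\tau^*\Pi_1)=h(\tau^*\Pi_2)=h(\tau\Pi_2)
\]
by the two lemmas. Now apply~\eqref{se}.
\end{proof}

\section{Deductive system \HTCw}\label{sec:omega}

In this section the set of precomputed terms is assumed to be countable, as it
is in the original definition of \textsc{mgc}.\footnote{\citet{fl25} admit
additional symbols as precomputed terms without saying how many. Countability is
implicit in their Theorem~4, which is false without it
(Appendix~\ref{app:countable}). Theorem~\ref{thm:main} does not depend on this
assumption.}

Let $\bX_1,\bX_2,\dots$ be disjoint tuples of new variables. The expressions
$\exists_{\geq\num n}\bX\,F$ for $n>0$ and $\exists_{\leq\num n}\bX\,F$ for
$n\geq0$ abbreviate, respectively,
\begin{gather*}
\exists\bX_1\cdots\bX_n\Bigl(\,\bigwedge_{i}F^{\bX}_{\bX_i}\land
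\bigwedge_{i<j}\neg(\bX_i=\bX_j)\Bigr),\\
\forall\bX_1\cdots\bX_{n+1}\Bigl(\,\bigwedge_{i}F^{\bX}_{\bX_i}\to
\bigvee_{i<j}\bX_i=\bX_j\Bigr).
\end{gather*}
Furthermore, $\exists_{\geq r}\bX\,F$ is $\top$ for $r\leq\num0$, and
$\exists_{\leq r}\bX\,F$ is $\bot$ for $r<\num0$. If $r$ is above all numerals
then the former is~$\bot$ and the latter is~$\top$. The set \Defs\ consists of
the sentences
\[
\forall\bV(\atl(\bV,r)\lrar\exists_{\geq r}\bX\,F),\qquad
\forall\bV(\atm(\bV,r)\lrar\exists_{\leq r}\bX\,F)
\]
for all triples $\bX,\bV,F$ and all precomputed terms~$r$.

The system \HTCw\ is intuitionistic natural deduction with equality
over~$\sigma_1$, for sequents $\Gamma\seq F$ with finite~$\Gamma$. Its
additional postulates are \eqref{hosoi}, \eqref{sqht}, \Std, \Defs, and an
$\omega$-rule for each sort:
\[
\frac{\Gamma\seq F^X_r\ \text{ for all precomputed terms $r$ of the sort of $X$}}
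{\Gamma\seq\forall X\,F}.
\]

\begin{theorem}[\citealp{fl25}, Theorem~4]\label{thm:omega}
Programs $\Pi_1$ and $\Pi_2$ are strongly equivalent iff \HTCw\ proves
$\tau^*\Pi_1\lrar\tau^*\Pi_2$.
\end{theorem}

This is immediate from \eqref{se}, Lemma~\ref{lem:translation}, and the
following two lemmas, which are proved in Appendices~\ref{app:soundw}
and~\ref{app:complete}.

\begin{lemma}\label{lem:soundw}
Every sentence provable in \HTCw\ has value $1$ under every valuation.
\end{lemma}

\begin{lemma}\label{lem:complete}
Every sentence over $\sigma_1$ that has value $1$ under every valuation is
provable in \HTCw.
\end{lemma}

Lemmas~\ref{lem:sound} and~\ref{lem:complete} also give the following.

\begin{corollary}[\citealp{fl25}, Theorem~5]\label{cor}
If \HTC\ proves a sentence over $\sigma_1$ then so does \HTCw.
\end{corollary}

\section{Comparison with the original proof}\label{sec:comparison}

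\citet{fl25} deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:omega} and
Corollary~\ref{cor}. That route has four components:
\begin{itemize}
\item a third deductive system, in which $D_1$ is formally derived from $D_0$
and \Defs\ with the help of nine auxiliary derivations (their Lemma~8);
\item a conservative extension property of that system (their Lemma~9);
\item the $\omega$-completeness theorem of \citet{fl23}, on which that property
and their Theorem~4 depend;
\item grounding into formulas with counting atoms, which is related to~$\tau$ by
an equivalence in an infinitary propositional calculus
\citep[Theorem~1]{lif22}.
\end{itemize}
The proof of Theorem~\ref{thm:main} given here constructs no formal derivations,
and it uses neither \Defs, nor $\omega$-rules, nor completeness. The first three
components are replaced by identities \eqref{step} and~\eqref{sum} below. The
fourth is replaced by Lemma~\ref{lem:translation}, in which aggregates need no
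case analysis on the size of the bound. The contribution of this note is that
shortcut: definitions \eqref{vatl} and~\eqref{vatm} are taken from~$\tau$, and
$D_1$ is checked against them directly.

Several ingredients come from earlier work. The plan of checking that axioms
hold in all HT-interpretations is the one used by \citet{lif21} for programs
without aggregates; see also \citet{hlm16}. Definition~\eqref{vst} and the
verification of $D_0$ are a three-valued form of the construction in Lemma~9 of
\citet{fl25}. Lemma~\ref{lem:translation} is a semantic counterpart of Theorem~1
of \citet{lif22}, and its aggregate-free part goes back to \citet{lls19}. The
calculation for \Defs\ in Appendix~\ref{app:soundw} parallels Lemma~3 of
\citet{lif22}.

Lemmas~\ref{lem:soundw} and~\ref{lem:complete} restate the soundness and
completeness of \HTCw\ from \citet{fl25}, for the empty set of hypotheses. We
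prove completeness from scratch by standard means. Witnesses are chosen by the
$\omega$-rule, following \citet{hen54} and \citet{ore56}. A prime theory is used
as in the completeness proof of \citet{lpv07}, and sentences are arranged in a
chain as is usual for G\"odel logics \citep{hor69}.

\section{Conclusion}

The soundness of \HTC\ for strong equivalence follows from evaluating its axioms
in a three-element chain, and one Henkin construction adds the completeness
of~\HTCw. The proof also gives a test for further axioms: Theorem~\ref{thm:main}
remains true if \HTC\ is extended by any sentences that have value~$1$ under all
valuations.

We have not revisited Theorems~2 and~3 of \citet{fl25}, which concern the
derivability of \Defs\ in \HTC\ and the translation into classical logic. The
proofs here do not use them.

\appendix

\section{Review of the translations $\tau$ and $\tau^*$}\label{app:translations}

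\paragraph{Terms.}
The translation $\tau$ uses the set $[t]$ of values of a ground term~$t$. The
translation $\tau^*$ uses a formula $\val_t(Z)$ instead. For a precomputed
term~$t$, $[t]=\{t\}$. For a precomputed term or a variable, $\val_t(Z)$ is
$Z=t$.

Compound terms are covered by the table below. There $i$ and $j$ range over the
integers with $\num i\in[t_1]$ and $\num j\in[t_2]$, and $q$ is $i/j$ truncated
toward zero. The formula $\val_t(Z)$ is
$\exists IJK(\val_{t_1}(I)\land\val_{t_2}(J)\land C)$, with unneeded parts
dropped, and $Q$ stands for $K\times|J|\leq|I|<(K+\num1)\times|J|$.
\[
\begin{array}{lll}
t&\text{numerals in }[t]&C\\ \hline
|t_1|&|i|&Z=|I|\\
t_1\circ t_2\ \ (\circ\in\{+,-,\times\})&i\circ j&Z=I\circ J\\
t_1\,..\,t_2&k\ \ (i\leq k\leq j)&I\leq K\leq J\land Z=K\\
t_1/t_2&q\ \ (j\neq0)&Q\land((I\times J\geq\num0\land Z=K)\\
&&\quad{}\lor(I\times J<\num0\land Z=-K))\\
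t_1\backslash t_2&i-jq\ \ (j\neq0)&
Q\land((I\times J\geq\num0\land Z=I-K\times J)\\
&&\quad{}\lor(I\times J<\num0\land Z=I+K\times J))
\end{array}
\]
For a tuple $\bt$, the set $[\bt]$ is the product of the sets $[t_i]$, and
$\val_{\bt}(\bZ)$ is the conjunction of the formulas $\val_{t_i}(Z_i)$.

\paragraph{Literals and comparisons.}
Let $B$ be $p(\bt)$ preceded by $k\leq2$ occurrences of \emph{not}. Then
\[
\tau B=\bigvee_{\br\in[\bt]}\neg^k p(\br)\quad\text{(for ground $B$)},\qquad
B^*=\exists\bZ(\val_{\bt}(\bZ)\land\neg^k p(\bZ)).
\]
Let $B$ be $t_1\prec t_2$. For ground $B$, $\tau B$ is $\top$ if $r_1\prec r_2$
for some $r_1\in[t_1]$ and $r_2\in[t_2]$, and $\bot$ otherwise. The formula
$B^*$ is
$\exists Z_1Z_2(\val_{t_1}(Z_1)\land\val_{t_2}(Z_2)\land Z_1\prec Z_2)$. Both
translations apply to conjunctions term by term.

\paragraph{Aggregate atoms.}
Let $B$ be one of the atoms~\eqref{agg} in a rule. Let $\bV$ list the global
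variables occurring in~$\bL$, let $\bW$ list the variables of~$\bL$ outside
$\bX$ and~$\bV$, and let $F$ be $\exists\bW\,\bL^*$. Then $B^*$ is,
respectively,
\[
\exists Z(\val_t(Z)\land\atl^{\bX;\bV}_F(\bV,Z))\qquad\text{or}\qquad
\exists Z(\val_t(Z)\land\atm^{\bX;\bV}_F(\bV,Z)).
\]
Let $\theta$ substitute precomputed terms for the global variables of the rule,
and let $\bv$ be $\bV\theta$. The set $[t\theta]$ has at most one element. If it
is empty then $\tau(B\theta)$ is~$\bot$. If it is $\{c\}$ then $\tau(B\theta)$
is, respectively,
\begin{equation}\label{tauagg}
\bigvee_{\Delta\,:\,\num{|\Delta|}\geq c}G_\Delta
\quad\text{or}\quad
\bigwedge_{\Delta\,:\,\num{|\Delta|}>c}\neg G_\Delta,
\qquad\text{where }
G_\Delta=\bigwedge_{\bx\in\Delta}\bigvee_{\bw}
\tau\bigl(\bL^{\bX,\bV,\bW}_{\bx,\bv,\bw}\bigr),
\end{equation}
and $\bw$ ranges over tuples of precomputed terms of the length of~$\bW$.

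\paragraph{Rules.}
Consider a rule $R$ with body $\mathbf B$ and a nonempty head. Let $H(\bZ)$ be
$p(\bZ)$ if the head is $p(\bt)$, and $p(\bZ)\lor\neg p(\bZ)$ if it is
$\{p(\bt)\}$. Then
\[
\tau(R\theta)=\Bigl(\tau(\mathbf B\theta)\to
\bigwedge_{\br\in[\bt\theta]}H(\br)\Bigr),\qquad
R^*=\forall\bZ(\mathbf B^*\land\val_{\bt}(\bZ)\to H(\bZ)).
\]
If the head is empty then $\tau(R\theta)$ is $\neg\tau(\mathbf B\theta)$ and
$R^*$ is $\neg\mathbf B^*$. Finally, $\tau\Pi$ is the conjunction of the
formulas $\tau(R\theta)$ over all $R\in\Pi$ and all~$\theta$, and $\tau^*\Pi$ is
the conjunction of the universal closures of the formulas~$R^*$. All auxiliary
variables above are chosen to be new.

\section{Proofs}\label{app:proofs}

In Appendices~\ref{app:translation}--\ref{app:soundw}, $h$ is an arbitrary
valuation.

\subsection{Proof of Lemma~\ref{lem:translation}}\label{app:translation}

For a ground term $t$, the value of $\val_t(r)$ is $1$ if $r\in[t]$ and $0$
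otherwise. This follows by induction on~$t$: the formula contains only
comparisons, so it is evaluated classically, and the last two columns of the
table describe the same numbers. (In the last two rows, $Q$ says that $J\neq0$
and $K=\lfloor|I|/|J|\rfloor$, so that $q$ is $K$ if $I\times J\geq0$ and $-K$
otherwise.) Consequently, for ground~$\bt$ and any $G$ with free variables
in~$\bZ$,
\begin{equation}\label{valex}
h\bigl(\exists\bZ(\val_{\bt}(\bZ)\land G)\bigr)
=\bigvee_{\br\in[\bt]}h(G^{\bZ}_{\br}).
\end{equation}
Thus $h(B^*)=h(\tau B)$ for ground literals and comparisons~$B$. On literals and
comparisons, the operation ${}^*$ commutes with substituting precomputed terms
for variables.

Now take a rule $R$ and a substitution $\theta$ for its global variables.

\claim $h(B^*\theta)=h(\tau(B\theta))$ for every member $B$ of the body of $R$.

\begin{proof}
Only aggregate atoms remain. In the notation of
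Appendix~\ref{app:translations}, the lists $\bX$, $\bV$, $\bW$ are disjoint and
contain all variables of~$\bL$. By the case of literals and comparisons,
\[
h(F(\bx,\bv))=\bigvee_{\bw}
h\bigl(\tau\bigl(\bL^{\bX,\bV,\bW}_{\bx,\bv,\bw}\bigr)\bigr),
\]
so that $f(\Delta)=h(G_\Delta)$. If $[t\theta]$ is empty then both values in the
claim are~$0$, by~\eqref{valex}. If $[t\theta]=\{c\}$ then, by~\eqref{valex},
$h(B^*\theta)$ is the value of $\atl(\bv,c)$ or of $\atm(\bv,c)$. By
\eqref{vatl}, \eqref{vatm} and~\eqref{laws}, this is the value of the
corresponding formula~\eqref{tauagg}.
\end{proof}

Hence $\mathbf B^*\theta$ and $\tau(\mathbf B\theta)$ have the same value~$b$.
If the head of $R$ is empty then $R^*\theta$ and $\tau(R\theta)$ both have
value~$\neg b$. Otherwise, by~\eqref{laws},
\[
h(R^*\theta)=\bigwedge_{\br\in[\bt\theta]}\bigl(b\to h(H(\br))\bigr)
=b\to\bigwedge_{\br\in[\bt\theta]}h(H(\br))=h(\tau(R\theta)).
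\]
The free variables of $R^*$ are the global variables of~$R$, so the lemma
follows by taking the minimum over $R$ and~$\theta$.\qed

\subsection{Proof of Lemma~\ref{lem:sound}}\label{app:sound}

Call a sequent $\Gamma\seq F$ \emph{valid} if
$\bigwedge_{G\in\Gamma}h(G\theta)\leq h(F\theta)$ for every substitution
$\theta$ of precomputed terms, of the appropriate sorts, for its free variables.
The axioms of intuitionistic logic are valid and its rules preserve validity, by
the usual argument for Heyting algebras. Indeed, $\land$ and $\forall$ are
minima, $\lor$ and $\exists$ are maxima, $\land$ distributes over maxima, and
$a\land b\leq c$ iff $a\leq b\to c$. The rules that involve terms are sound
because equalities take only the values $0$ and~$1$, and ground terms that
denote the same precomputed term can be interchanged without changing any value.
It remains to check that closed instances of the additional axioms have
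value~$1$.

\medskip\noindent\emph{Schema~\eqref{hosoi}.}
If neither $F$ nor $\neg G$ has value $1$ then $h(F)\leq\half\leq h(G)$, so that
$F\to G$ has value~$1$.

\medskip\noindent\emph{Schema~\eqref{sqht}.}
Take $r$ for which $h(F^X_r)$ is least. Then $h(F^X_r)=h(\forall X\,F)$.

\medskip\noindent\emph{Axioms \Std.}
Sentences that contain only comparisons are evaluated classically.

\medskip\noindent\emph{Axioms \Ind.}
Let $a$ be the value of the antecedent, and let $b_n=h(F^N_{\num n})$. Then
$a\leq b_0$, and $a\land b_n\leq b_{n+1}$ for $n\geq0$. By induction,
$a\leq b_n$ for all $n\geq0$. So $a$ does not exceed the value of the
consequent.

\medskip\noindent\emph{Axioms $D_0$.}
Fix $\bv$, and write $s(\bx,n)$ for $h(\st(\bx,\bv,\num n))$. By~\eqref{vst},
$s(\bx,n)=1$ for $n\leq0$, and $s(\bx,1)=f(\{\bx\})=h(F(\bx,\bv))$. This gives
\eqref{d0a} and~\eqref{d0b}. For $n>0$, the sets of size $n+1$ with least
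element~$\bx$ are exactly the sets $\{\bx\}\cup\Delta$ with $|\Delta|=n$ and
$\min\Delta>\bx$. Hence
\begin{equation}\label{step}
s(\bx,n+1)
=\bigvee_{\bu>\bx}\ \bigvee_{|\Delta|=n,\ \min\Delta=\bu}
\bigl(f(\{\bx\})\land f(\Delta)\bigr)
=h(F(\bx,\bv))\land\bigvee_{\bu>\bx}s(\bu,n),
\end{equation}
which gives~\eqref{d0c}.

\medskip\noindent\emph{Axioms $D_1$.}
For every upward closed set $S$ of integers,
\begin{equation}\label{sum}
\bigvee_{n\in S}\bigvee_{\bx}s(\bx,n)
=\bigvee_{\Delta\,:\,|\Delta|\in S}f(\Delta).
\end{equation}
Indeed, if $0\in S$ then both sides are~$1$. Otherwise all members of $S$ are
positive, and the left-hand side merely groups the sets $\Delta$ by size and
least element.

Let $r$ be the term substituted for~$Y$. For $S=\{n:\num n\geq r\}$,
identity~\eqref{sum} says that the two sides of~\eqref{d1a} have the same value.
Now take $S=\{n:\num n>r\}$. The implication
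$\st(\bx,\bv,\num n)\to\num n\leq r$ has value $\neg s(\bx,n)$ if $n\in S$, and
$1$ otherwise. By~\eqref{laws}, the right-hand side of~\eqref{d1b} therefore has
value $\neg\bigvee_{n\in S}\bigvee_{\bx}s(\bx,n)$. By \eqref{sum}
and~\eqref{vatm}, this is the value of $\atm(\bv,r)$.\qed

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Lemma~\ref{lem:soundw}}\label{app:soundw}

The $\omega$-rules preserve validity because the value of $\forall X\,F$ is the
minimum of the values of its instances. In view of Appendix~\ref{app:sound},
only \Defs\ remains to be checked. Substitute $\bv$ for~$\bV$.

In $\exists_{\geq\num n}\bX\,F$ and $\exists_{\leq\num n}\bX\,F$, only the
instances with pairwise distinct tuples affect the value. So for $n>0$ and
$n\geq0$, respectively, their values are
\[
\bigvee_{|\Delta|=n}f(\Delta)\qquad\text{and}\qquad
\bigwedge_{|\Delta|=n+1}\neg f(\Delta)=\neg\bigvee_{|\Delta|=n+1}f(\Delta).
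\]
These agree with \eqref{vatl} and~\eqref{vatm}, because enlarging $\Delta$
cannot increase $f(\Delta)$. For the other values of~$r$, the range of $\Delta$
in \eqref{vatl} or~\eqref{vatm} either contains~$\emptyset$ or is empty. The
maximum is then $1$ or~$0$, respectively, in agreement with the clauses for
$\top$ and~$\bot$.\qed

\subsection{Proof of Lemma~\ref{lem:complete}}\label{app:complete}

All sentences here are over $\sigma_1$, and provability refers to~\HTCw. Let $E$
be an unprovable sentence. We will find a valuation $h$ with $h(E)<1$.

List all sentences as $F_0,F_1,\dots$. Starting with $\Gamma_0=\emptyset$, we
build finite sets $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ such that no
sequent $\Gamma_k\seq E$ is provable. If $\Gamma_k,F_k\seq E$ is provable, we
\emph{reject} $F_k$ and add nothing. Otherwise we add~$F_k$. If the added
sentence is $\exists X\,G$, we also add an instance $G^X_r$ such that
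$\Gamma_k,F_k,G^X_r\seq E$ is unprovable. There is such an instance: otherwise
the $\omega$-rule would give $\Gamma_k,F_k\seq\forall X(G\to E)$, and hence
$\Gamma_k,F_k\seq E$.

Let $\Gamma$ be the union of the sets $\Gamma_k$. No finite subset of $\Gamma$
yields~$E$, so $\Gamma$ consists exactly of the sentences that were not
rejected. In particular, every sentence outside $\Gamma$ yields $E$ when added
to a suitable finite subset of~$\Gamma$. It follows that
\begin{itemize}
\item[(a)] $\Gamma$ contains every sentence provable from finitely many of its
members, and it contains neither $E$ nor~$\bot$;
\item[(b)] if $F\lor G\in\Gamma$ then $F\in\Gamma$ or $G\in\Gamma$;
\item[(c)] if $\exists X\,G\in\Gamma$ then $G^X_r\in\Gamma$ for some precomputed
term $r$ of the sort of~$X$.
\end{itemize}
Let $g(F)$ be $1$ if $F\in\Gamma$, $0$ if $\neg F\in\Gamma$, and $\half$
otherwise.

\claim $F\to G\in\Gamma$ iff $g(F)\leq g(G)$.

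\begin{proof}
If $F\to G\in\Gamma$ then $F\in\Gamma$ implies $G\in\Gamma$, and
$\neg G\in\Gamma$ implies $\neg F\in\Gamma$. Hence $g(F)\leq g(G)$. Conversely,
assume $g(F)\leq g(G)$. If $g(F)=0$ or $g(G)=1$, use~(a). Otherwise both values
are~$\half$, so that neither $F$ nor $\neg G$ is in~$\Gamma$. Then use
\eqref{hosoi} and~(b).
\end{proof}

\claim $g$ obeys the clauses for connectives and quantifiers from
Section~\ref{ssec:sentences}.

\begin{proof}
We use (a) and the previous claim throughout. Clearly $g(\bot)=0$.

For $\land$ and $\lor$, we may assume $g(F)\leq g(G)$. Then $\Gamma$ contains
$F\land G\lrar F$ and $F\lor G\lrar G$, so that $g(F\land G)=g(F)$ and
$g(F\lor G)=g(G)$.

For $\to$, the case $g(F)\leq g(G)$ is the previous claim. In any case,
$g(G)\leq g(F\to G)$ and $g(F)\land g(F\to G)\leq g(G)$. If $g(F)>g(G)$, these
inequalities force $g(F\to G)=g(G)$.

For $\forall$, we have $g(\forall X\,G)\leq g(G^X_r)$ for all~$r$. By
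\eqref{sqht} and~(c), the reverse inequality holds for some~$r$.

For $\exists$, we have $g(G^X_r)\leq g(\exists X\,G)$ for all~$r$. Choose $c$
for which $g(G^X_c)$ is greatest. Then $G^X_r\to G^X_c\in\Gamma$ for all~$r$. By
the case of~$\forall$, $\forall X(G\to G^X_c)\in\Gamma$, and therefore
$g(\exists X\,G)\leq g(G^X_c)$.
\end{proof}

Let $h$ be the valuation that agrees with $g$ on precomputed atoms. If a ground
term $t$ denotes~$r$ then $t=r$ belongs to \Std, so replacing $t$ by $r$ does
not affect~$g$. Every ground comparison or its negation belongs to \Std,
according to whether it is true. Thus $g$ and $h$ agree on atomic sentences
over~$\sigma_0$, and by the last claim they agree on all sentences
over~$\sigma_0$.

Each atom $\atl(\bv,r)$ or $\atm(\bv,r)$ is equated to a sentence
over~$\sigma_0$ by an instance of \Defs. That instance has value $1$ under~$g$
by~(a), and under~$h$ by Lemma~\ref{lem:soundw}. So $g$ and $h$ agree on these
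atoms too, and hence on all sentences over~$\sigma_1$. In particular,
$h(E)=g(E)<1$.\qed

\subsection{A remark on countability}\label{app:countable}

This remark is not used above. It shows that Theorem~\ref{thm:omega} fails if
there are uncountably many precomputed terms. Let $\Pi$ consist of the
constraints
\begin{gather*}
\leftarrow\co\{Y:p(X,Y)\land Y=Y+\num0\}\leq\num0\land X=X,\\
\leftarrow p(X,Y)\land p(Z,Y)\land X\neq Z.
\end{gather*}
If $h(\tau\Pi)>0$ then each precomputed term $r$ has a numeral $c$ with
$h(p(r,c))>0$, and different terms have different numerals. This is impossible,
so $\Pi$ is strongly equivalent to the constraint $\leftarrow\num0=\num0$.

Now take truth values in the complete Boolean algebra of regular open sets of
the poset of finite partial injections from precomputed terms to numerals. For a
numeral~$c$, give $p(r,c)$ the value generated by the injection $\{(r,c)\}$.
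Give all other precomputed atoms the value~$0$, and let \Defs\ determine the
values of counting atoms. The postulates of \HTCw\ are sound for this
evaluation, since \eqref{hosoi} and~\eqref{sqht} are classically valid and
quantifiers range over named objects. Every finite injection extends to one
defined at a given~$r$, and no injection sends two terms to the same numeral.
Hence $\tau^*\Pi$ has value~$1$. The translation of $\leftarrow\num0=\num0$ has
value~$0$, so the equivalence of the two translations is not provable.

\end{document}
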